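\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\GG{{\mathbb G}}
\def\MM{{\mathbb M}}
\def\EE{{\mathbb E}}
\def\BB{{\mathbb B}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\eps{\varepsilon}
\def\Residue{\mathbf{Residue}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\relint}{relint}

\begin{document}
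\title[Explicit Macaulay formulas for toric residues]{Explicit Macaulay formulas for toric residues with arbitrary supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the toric residue of $n+1$ Laurent polynomials with arbitrary
supports as a cofactor of an explicit square matrix divided by its
determinant. The entries are coefficients of the polynomials, zeros and
ones, and the determinant is the sparse resultant times an explicit
principal minor. For ample systems we find a square submatrix of the
matrix of D'Andrea and Khetan whose extraneous factor is again a
principal minor. This gives a Macaulay formula for toric subresultants.
\end{abstract}

\maketitle

\section{Introduction}

The toric residue, defined by Cox \cite{Cox} and by Cattani, Cox and
Dickenstein \cite{CCD}, is a linear form attached to $n+1$ divisors
without common points on a toric variety of dimension $n$. It is closely
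tied to sparse resultants \cite{CDS}, and it computes global residues in
the torus \cite{CD}.

For ample divisors, D'Andrea and Khetan \cite[Theorem 3.2]{DK} wrote it
as a quotient of two determinants. Their matrix is rectangular. Its rows
are the monomial multiples of the given polynomials in the critical
degree, together with one element of residue $\pm1$. The denominator is
any nonzero maximal minor, and the numerator is a cofactor of that minor.
Compared with Macaulay's formula for the resultant \cite{Mac}, two things
are missing: a rule for finding the minor, and a description of its
extraneous factor as a smaller minor. Moreover, the divisors have to be
ample.

There are partial results on each of these points. On projective space the
full Macaulay formula is due to Jouanolou \cite{Jou}; see also Chardin
\cite{Cha}. For three bivariate polynomials whose Newton polygons are
dilates of one polygon, D'Andrea and Emiris \cite{DE} selected a
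nonsingular square submatrix of the analogous matrix of \cite{CDS}.
Bus\'e and Checa \cite{BC} obtained more compact matrices under a
positivity condition on the variety. Beyond the ample case, Khetan and
Soprunov \cite{KS} constructed elements of residue $\pm1$ when the Newton
polytopes share a complete flag of faces, and, apart from one degenerate
family, when $n=2$. The method of \cite{DK} also needs the ideal to have
codimension one in the critical degree. This holds for $n$-dimensional
polytopes, but not in general \cite{CoD}.

In this paper we settle the three points together. For \emph{arbitrary}
supports we construct a nonsingular square matrix $\HH$, whose entries are
coefficients of the system, zeros and ones, and a principal submatrix
$\GG$, such that
\begin{equation}\label{intro}
\Residue_f(h)=\pm\frac{\det(\HH_h)}{\det(\HH)},\qquad
\det(\HH)=\pm\Res(f_0,\dots,f_n)\,\det(\GG)
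\end{equation}
for every monomial $h$ of critical degree (Theorem \ref{main}). Here
$\HH_h$ is $\HH$ without its last row and the column of $h$. Neither an
element of known residue nor a codimension one theorem is used. The
building blocks are the matrices of Canny and Emiris \cite{CE}, whose
determinants were computed by D'Andrea, Jeronimo and Sombra \cite{DJS}.
What is new is a way of linking the blocks of certain faces so that the
residues appear in a single column of $\HH^{-1}$.

Our second main result (Theorem \ref{ample}) is that, for ample systems in
any dimension, both identities in (\ref{intro}) hold for an explicit square
submatrix of the matrix of \cite{DK}. As a consequence, the toric
subresultant is a determinant divided by one of its minors.

We now fix the notation. Let $n\ge1$, let $A_0,\dots,A_n\subset\ZZ^n$ be
finite and nonempty, with convex hulls $P_0,\dots,P_n$, and put
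$P=P_0+\dots+P_n$. Consider the generic Laurent polynomials
$$f_i=\sum_{a\in A_i}u_{ia}t^a,\qquad i=0,\dots,n.$$
They define nef divisors on every complete toric variety whose fan refines
the normal fan of $P$. When $\dim P=n$, the monomials of critical degree
correspond to the $t^m$ with $m$ an interior lattice point of $P$, and
$\Residue_f(t^m)$ is the trace of the \v Cech class of
$\frac{t^m}{f_0\cdots f_n}\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$.
By \cite[Theorem 0.4]{CCD} and \cite[Proposition 2.1]{KS},
\begin{equation}\label{local}
\Residue_f(t^m)=\pm\sum_{\xi}\frac{\xi^m}{f_0(\xi)J(\xi)},\qquad
J=\det\Big(t_j\frac{\partial f_i}{\partial t_j}\Big)_{1\le i,j\le n},
\end{equation}
where $\xi$ runs over the zeros of $f_1,\dots,f_n$ in $(\CC^*)^n$, and the
sign does not depend on $m$. If the mixed volume $\MV(P_1,\dots,P_n)$ is
zero, the residue vanishes identically \cite[\S3]{KS}. So we always assume
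that $\MV(P_1,\dots,P_n)>0$.

For a polytope $K$ and a linear form $w$, let $K^w$ be the face on which $w$
is minimal, and let $f_i^w$ be the part of $f_i$ supported on $P_i^w$. We
write $\Res$ for the sparse resultant as defined in \cite{DS}. For a single
monomial in zero variables, it is the coefficient. We use the following
facts from \cite{DS}.
\begin{itemize}
\item[(R1)] $\Res$ is a primitive element of $\ZZ[u]$, invariant under
translations of the supports, and homogeneous of degree
$\MV(P_1,\dots,P_n)$ in the coefficients of $f_0$. If all the $P_i$ have
dimension $n$, then $\Res=\pm\res^\ell$. Here $\res$ is the irreducible
equation of the closure of the set of systems with a zero in the torus, and
$\ell$ is the index of the lattice generated by the sets $A_i-A_i$.
\item[(R2)] For $b\in A_0$, the Poisson formula \cite[Theorem 1.1]{DS} gives
$$\Res(t^b,f_1,\dots,f_n)=\pm\prod_w
\Res(f_1^w,\dots,f_n^w)^{\langle w,b\rangle-\min_{A_0}w},$$
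where $w$ runs over the primitive inner facet normals of $P_1+\dots+P_n$.
\end{itemize}

Section \ref{faces} relates the residues on faces of consecutive
dimensions, and Section \ref{general} deduces (\ref{intro}). Sections
\ref{peeling} and \ref{critical} treat ample systems and can be read
independently of the two before them. Section \ref{global} applies
(\ref{intro}) to global residues.

\section{Residues along faces}\label{faces}

We will push the sum (\ref{local}) to infinity, one dimension at a time,
by means of the residue theorem on a curve. Arguments of this kind go back
to Khovanskii's Euler--Jacobi formula \cite{Kho} and to the residue formula
of Gelfond and Khovanskii \cite{GK}.

Pick a basis $\delta_1,\dots,\delta_n$ of $\RR^n$ and set $\delta_{n+1}=0$.
Let $W_k$ be the span of $\delta_1,\dots,\delta_k$, and let
$\pi_k:\RR^n\to\RR^n/W_k$ be the projection. We require that
\begin{equation}\label{gen}
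L\oplus W_{n-\dim L}=\RR^n\quad\text{for every rational subspace }L.
\end{equation}
This holds if the coordinates of the $\delta_k$ are algebraically
independent. (Only finitely many $L$ will occur, so in practice generic
rational vectors will do.) A condition involving $\eps$ is meant to hold
for all sufficiently small $\eps>0$.

Put $U_0=\{0\}$ and, for $1\le k\le n$,
$$U_k=\{w\in(\RR^n)^*:\ w|_{W_{k-1}}=0,\ \langle w,\delta_k\rangle=1\}.$$
The faces $K^w$ with $w\in U_k$ are the \emph{$k$-lower faces} of $K$.

\begin{lemma}\label{tiles}
Let $K$ be a lattice polytope of dimension at least $n-k$.
\begin{enumerate}
\item The map $\pi_k$ is injective on the union of the $k$-lower faces. The
images of those of dimension $n-k$ are the maximal cells of a polyhedral
subdivision of $\pi_k(K)$.
\item If $k<n$, the preimage in $K$ of a facet of $\pi_k(K)$ is a face $K^w$
of dimension $n-k-1$, with $w|_{W_k}=0$ and
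$\langle w,\delta_{k+1}\rangle\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{gen}), $\pi_k(K)$ has dimension $n-k$. Moreover, if $w\neq0$ vanishes on
$W_j$, then $\dim K^w\le n-j-1$, so $\pi_j$ is injective on $K^w$.

Part (1) is trivial for $k=0$. For $k\ge1$, taking $j=k-1$ shows that
$\pi_{k-1}$ maps the union of the $k$-lower faces bijectively onto the lower
hull of $\pi_{k-1}(K)$ with respect to $\delta_k$. This lower hull projects
bijectively onto $\pi_k(K)$ and induces a subdivision of it.

For (2), take $j=k$. The face $K^w$ has dimension $n-k-1$, so its direction
space is complementary to $W_{k+1}$. Hence $w$ cannot vanish on
$\delta_{k+1}$.
\end{proof}

For $0\le k\le n$ set
$$Q_k=P_k+\dots+P_n,\qquad \Omega_k=\{w\in U_k:\ \dim Q_k^w=n-k\}.$$
Since the mixed volume is positive, $\dim Q_{k+1}\ge n-k$ for $k<n$. Thus
Lemma \ref{tiles} applies to $Q_{k+1}$ as well as to $Q_k$.

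For $w\in\Omega_k$, let $L_w$ be the direction space of $Q_k^w$. It is
complementary to $W_k$, so it determines $w$. We orient $L_w$ by the basis
which is congruent to $\delta_{k+1},\dots,\delta_n$ modulo $W_k$, and we let
$\delta_w\in L_w$ be the vector congruent to $\delta_{k+1}$. By (\ref{gen}),
$\delta_w$ lies in no proper rational subspace of $L_w$. Define
$$\cE_w=\{p\in\ZZ^n:\ p+\eps\delta_w\in Q_k^w\},\qquad
\cE_k=\bigcup_{w\in\Omega_k}\cE_w.$$
For a lattice point $p$, the point $\pi_k(p+\eps\delta_{k+1})$ lies on the
boundary of no maximal cell of $\pi_k(Q_k)$. By Lemma \ref{tiles}(1), the
union above is therefore disjoint, and
\begin{equation}\label{Ek}
p\in\cE_k\iff
\begin{cases}
p\text{ lies on a $k$-lower face of }Q_k,\text{ and}\\
\pi_k(p+\eps\delta_{k+1})\in\pi_k(Q_k).
\end{cases}
\end{equation}
The set $\cE_0$ contains all interior lattice points of $P$, and $\cE_n$
consists of one vertex of $P_n$.

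Next we define residues on faces. Here the coefficients are taken to be
generic complex numbers. Let $L$ be an oriented rational subspace of
dimension $d$, and let $g_1,\dots,g_d$ be Laurent polynomials, with $g_i$
supported in $a_i+L$ for some $a_i\in\ZZ^n$. If
$\tilde\varphi=t^{-\sum a_i}\varphi$ is a rational function on the torus
with character lattice $L\cap\ZZ^n$, put
$$\{\varphi;g_1,\dots,g_d\}_L=\sum_\xi\frac{\tilde\varphi(\xi)}{J(\xi)}.$$
The sum is over the zeros of the $t^{-a_i}g_i$ in this torus, and $J$ is
their Jacobian as in (\ref{local}), in positively oriented lattice
coordinates. The value does not depend on the $a_i$, and it changes sign
with the orientation. For $d=0$ an orientation is a sign, the empty basis is
positive, and the value is that sign times $\varphi$.

\begin{lemma}\label{boundary}
Let $d\ge1$. Let $g_1,\dots,g_d$ be generic, and suppose that the sum $K$ of
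their Newton polytopes has dimension $d$. For $q\in K\cap\ZZ^n$,
$$\{t^q;g_1,\dots,g_d\}_L=-\sum_{\Gamma\ni q}
\{t^q/g_1^\Gamma;g_2^\Gamma,\dots,g_d^\Gamma\}_{L_\Gamma}.$$
Here $\Gamma$ runs over the facets of $K$ containing $q$, and the
$g_i^\Gamma$ are the corresponding face polynomials. The direction space
$L_\Gamma$ is oriented so that an inward vector followed by a positive basis
of $L_\Gamma$ is positive in $L$.
\end{lemma}

\begin{proof}
We may assume that $L\cap\ZZ^n=\ZZ^d$ contains the supports. Take a smooth
complete toric variety whose fan refines the normal fan of $K$, and apply
Bertini's theorem on each orbit. The equations $g_2=\dots=g_d=0$ define a
smooth complete curve $C$, possibly disconnected or empty. It meets the
boundary transversally, and only in orbits of codimension one. The zeros on
$C$ of the section $g_1$ are simple and lie in the torus.

Define a meromorphic $1$-form $\eta$ on $C$ by
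$$\eta\wedge dg_2\wedge\dots\wedge dg_d=
\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d},$$
and let $\omega=t^q\eta/g_1$. The residue of $\omega$ at a zero $\xi$ of $g_1$
is $\xi^q/J(\xi)$.

Now let $\xi$ be a point of $C$ on the divisor of a ray $w$. The generic
system $g_2^w,\dots,g_d^w$ then has a zero in a torus of dimension $d-1$, so
$K^w$ is a facet. Choose lattice coordinates of which $w$ is the first, and
translate the supports, and $q$ with them, so that the minimum of $w$ on
each support is zero. This multiplies $\omega$ only by the sign of the
change of coordinates. Near $\xi$ the function $t_1$ is a local parameter, and
$\eta=dt_1/(t_1J')$, where $J'$ is the Jacobian of $g_2,\dots,g_d$ with
respect to $t_2,\dots,t_d$. So the residue at $\xi$ is zero if $q\notin K^w$,
and it is the value of $t^q/(g_1^wJ')$ at $\xi$ otherwise. The lemma says
that the residues of $\omega$ add up to zero.
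\end{proof}

For a Laurent polynomial $g$ supported in $Q_k$, write $g^w$ for its part
supported on $Q_k^w$, and define
$$r_k(g)=\sum_{w\in\Omega_k}\{g^w/f_k^w;f_{k+1}^w,\dots,f_n^w\}_{L_w}.$$
Then $r_n(f_n)=1$, and $r_0=\pm\Residue_f$ in the critical degree by
(\ref{local}). Also, $r_k(t^p)=0$ if $p$ lies on no $k$-lower face of $Q_k$.

\begin{proposition}\label{step}
Let $k<n$ and $q\in\ZZ^n$.
\begin{enumerate}
\item If $i>k$ and $q\in\sum_{j\ge k,\,j\ne i}P_j$, then $r_k(t^qf_i)=0$.
\item If $q\in Q_{k+1}$ and $\pi_k(q+\eps\delta_{k+1})\in\pi_k(Q_{k+1})$, then
$$r_k(t^qf_k)=-r_{k+1}(t^q),$$
and both sides vanish unless $q\in\cE_{k+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), each $(t^qf_i)^w$ is either $0$ or $t^qf_i^w$, so every term of the
sum vanishes.

In (2), $r_k(t^qf_k)$ is the sum of the numbers
$\{t^q;f_{k+1}^w,\dots,f_n^w\}_{L_w}$ over the $w\in\Omega_k$ with
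$q\in Q_{k+1}^w$. If $\dim Q_{k+1}^w<n-k$, the face system has no zeros and
the term vanishes. Conversely, every $w\in U_k$ with $\dim Q_{k+1}^w=n-k$
belongs to $\Omega_k$. So the sum is over those $k$-lower faces of $Q_{k+1}$
which contain $q$ and give maximal cells of $\pi_k(Q_{k+1})$. All these
cells carry the orientation of $\RR^n/W_k$.

Apply Lemma \ref{boundary} to each term. An interior wall of the subdivision
comes from a single face $\Gamma$ of $Q_{k+1}$, and $\Gamma$ determines the
face polynomials. If $q\in\Gamma$, this face occurs twice with opposite
orientations, and its contributions cancel.

By Lemma \ref{tiles}(2), the other walls are exactly the facets of
$\pi_k(Q_{k+1})$, and each lies in one maximal cell. They come from faces
$Q_{k+1}^{w'}$ with $w'|_{W_k}=0$ and $\langle w',\delta_{k+1}\rangle\ne0$. If
such a face contains $q$, the hypothesis on $q$ forces
$\langle w',\delta_{k+1}\rangle>0$. After rescaling, the normals with this
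sign are the elements of $\Omega_{k+1}$. For them $\pi_k(\delta_{k+1})$ points
inward, so the orientation in Lemma \ref{boundary} is that of $L_{w'}$. This
proves the identity.

Finally, $\pi_k(q+\eps\delta_{k+1})$ is an interior point of
$\pi_k(Q_{k+1})$, so $\pi_{k+1}(q)$ is an interior point of
$\pi_{k+1}(Q_{k+1})$. By (\ref{Ek}), either $q\in\cE_{k+1}$, or $q$ lies on no
$(k+1)$-lower face and $r_{k+1}(t^q)=0$.
\end{proof}

\section{Macaulay style formulas for arbitrary supports}\label{general}

We recall the construction of Canny and Emiris \cite{CE}. Let $g_0,\dots,g_d$
be generic Laurent polynomials in $d$ variables, with arbitrary supports and
with Newton polytopes $K_i$ whose sum $K$ has dimension $d$. Take a tight
mixed subdivision of $K$ induced by a lifting of the supports, and a generic
vector $\delta$. Let $p$ be a lattice point with $p+\delta\in K$, and let
$C_0+\dots+C_d$ be the cell containing $p+\delta$. The \emph{content} of $p$ is
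the pair $(i,a)$, where $i$ is the largest index for which $C_i$ is a point,
and $C_i=\{a\}$. Thus
\begin{equation}\label{content}
p-a+\delta\in\sum_{j\ne i}K_j.
\end{equation}
The Canny--Emiris matrix $H$ is indexed by these lattice points, and its row
$p$ lists the coefficients of $t^{p-a}g_i$. The point $p$ is \emph{mixed} if
only one $C_j$ is a point. Let $E$ be the principal submatrix indexed by the
points that are not mixed. It does not involve $g_0$.

\begin{theorem}[{\cite[Theorem 1.3]{DJS}}]\label{djs}
If the subdivision is admissible in the sense of \cite{DJS}, for instance if
it is induced by generic liftings $\nu_0\gg\dots\gg\nu_d=0$, then
$$\det(H)=\pm\Res(g_0,\dots,g_d)\det(E)\ne0.$$
\end{theorem}

For each $k$ and each $w\in\Omega_k$, apply this construction to the
$n-k+1$ polynomials $f_k^w,\dots,f_n^w$. Up to translation, their supports lie
in the lattice $L_w\cap\ZZ^n$ of rank $n-k$. Use an admissible subdivision and
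$\delta=\eps\delta_w$. Every $p\in\cE_w$ receives a content $(i,a)$ with
$k\le i\le n$, and we obtain a matrix $H_w$ indexed by $\cE_w$. For $k=n$ the
only point $p$ has content $(n,p)$, and $H_w=(u_{np})$.

\begin{definition}
The rows and columns of $\HH$ are indexed by the pairs $(k,p)$ with
$0\le k\le n$ and $p\in\cE_k$, in increasing order of $k$. Suppose that
$p\in\cE_k$ has content $(i,a)$, and put $q=p-a$. The row $(k,p)$ contains
\begin{itemize}
\item the coefficient of $t^{p'}$ in $t^qf_i$, in each column $(k,p')$;
\item the entry $1$ in the column $(k+1,q)$, if $i=k<n$ and $q\in\cE_{k+1}$;
\item zeros elsewhere.
\end{itemize}
The matrix $\GG$ is obtained by deleting the rows and columns $(0,p)$ with
$p$ mixed. For a monomial $h=t^m$ of critical degree, $\HH_h$ is obtained from
$\HH$ by deleting the last row and the column $(0,m)$.
\end{definition}

\begin{theorem}\label{main}
For arbitrary supports with $\MV(P_1,\dots,P_n)>0$, and for every monomial
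$h$ of critical degree,
$$\Residue_f(h)=\pm\frac{\det(\HH_h)}{\det(\HH)},\qquad
\det(\HH)=\pm\Res(f_0,\dots,f_n)\det(\GG)\ne0.$$
The matrix $\GG$ does not involve $f_0$. If $P$ has $I$ interior and $B$
boundary lattice points, the order of $\HH$ is at most $I+2B$.
\end{theorem}

\begin{proof}
Consider a row $(k,p)$ with $p\in\cE_w$ and content $(i,a)$. Put $q=p-a$ and
$K=\sum_{j\ge k,\,j\ne i}P_j$. By (\ref{content}),
\begin{equation}\label{q}
q\in K^w\quad\text{and}\quad q+\eps\delta_w\in K^w.
\end{equation}

We first compute the determinant. Suppose that this row has a nonzero entry
in a column $(k,p')$ with $p'\in\cE_{w'}$. Then $p'=q+a'$ with $a'\in A_i$, and
$p'\in Q_k^{w'}$ implies $q\in K^{w'}$ and $a'\in P_i^{w'}$. Since $w'-w$
vanishes on $W_k$, (\ref{q}) gives
$$\langle w'-w,\delta_{k+1}\rangle=\langle w'-w,\delta_w\rangle
=\langle w',\delta_w\rangle\ge0.$$
If equality holds, then $q+\eps\delta_w\in K^{w'}$, so $\delta_w$ lies in the
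rational subspace $L_w\cap L_{w'}$. This forces $L_w=L_{w'}$ and $w=w'$.

Order the sets $\cE_w$ by $k$, and then by $\langle w,\delta_{k+1}\rangle$. We
have shown that $\HH$ is block upper triangular, with the matrices $H_w$ on
the diagonal. The first block is the Canny--Emiris matrix $H$ of
$f_0,\dots,f_n$. The matrix $\GG$ has the same diagonal blocks, except that $H$
is replaced by $E$. Theorem \ref{djs} now gives the second identity, and no
row of $\GG$ comes from $f_0$.

Let $\mathbf r$ be the column vector with entry $r_k(t^p)$ in position
$(k,p)$. We claim that
\begin{equation}\label{system}
\HH\,\mathbf r=(0,\dots,0,1)^{T}.
\end{equation}
By (\ref{q}), every exponent $p'$ of $t^qf_i$ satisfies
$\pi_k(p'+\eps\delta_{k+1})\in\pi_k(Q_k)$. If $p'\notin\cE_k$, then by
(\ref{Ek}) it lies on no $k$-lower face, and $r_k(t^{p'})=0$. So the columns
$(k,\cdot)$ contribute exactly $r_k(t^qf_i)$ to the product of our row with
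$\mathbf r$. If $i>k$, this is zero by Proposition \ref{step}(1). If $i=k<n$,
then by Proposition \ref{step}(2) it is zero when $q\notin\cE_{k+1}$, and it is
cancelled by the column $(k+1,q)$ when $q\in\cE_{k+1}$. For the last row it is
$r_n(f_n)=1$. This proves (\ref{system}), and Cramer's rule gives the first
identity.

It remains to bound the order. For $w\in\Omega_k$, choose a lattice point
$a_w$ of $(P_0+\dots+P_{k-1})^w$, with $a_w=0$ if $k=0$. Send $(k,p)$, for
$p\in\cE_w$, to $x=p+a_w\in P^w$. The point $\pi_k(x+\eps\delta_{k+1})$ is
interior to the maximal cell $\pi_k(P^w)$ of $\pi_k(P)$, so $k$ and $x$
determine $w$ and $p$. Let $j$ be the least index such that $\pi_j(x)$ is
interior to $\pi_j(P)$; the same then holds for all larger indices. We have
$j\le k+1$ by what was just said. If $k\ge1$, then $\pi_{k-1}(x)$ lies on a
proper face of $\pi_{k-1}(P)$, so $j\ge k$. Hence $k\in\{j-1,j\}$. Every $x$ thus
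has at most two preimages, and at most one if $j=0$.
\end{proof}

\begin{corollary}
Let $g=\sum g_mt^m$ have critical degree. Form $\HH^g$ by replacing the last
row of $\HH$ with the row that has $g_m$ in each column $(0,m)$ and zeros
elsewhere. Then
$$\Residue_f(g)=\pm\frac{\det(\HH^g)}{\det(\HH)},\qquad
\Res(f_0,\dots,f_n)\,\Residue_f(g)=\pm\frac{\det(\HH^g)}{\det(\GG)}.$$
\end{corollary}

\begin{proof}
By (\ref{system}), the cofactors of the last row of $\HH$ are the entries of
$\det(\HH)\,\mathbf r$. Expand $\det(\HH^g)$ along that row.
\end{proof}

\begin{example}
Consider the following system, in which two Newton polytopes are segments:
$$f_0=a_0+a_1x+a_2y+a_3xy,\qquad f_1=b_0+b_1x,\qquad f_2=c_0+c_1y.$$
Take $\delta_1=(1,1)$ and $\delta_2=(1,0)$. Writing lattice points as
monomials, we have $\cE_0=\{1,x,y,xy\}$, $\cE_1=\{1,y\}$ and $\cE_2=\{y\}$. The
three groups of rows come from $f_0,f_1,f_2,xf_2$, from $f_2,yf_1$, and from
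$f_2$:
$$\HH=\left(\begin{array}{cccc|cc|c}
a_0&a_1&a_2&a_3&1&0&0\\
b_0&b_1&0&0&0&0&0\\
c_0&0&c_1&0&0&0&0\\
0&c_0&0&c_1&0&0&0\\ \hline
0&0&0&0&c_0&c_1&0\\
0&0&0&0&0&b_0&1\\ \hline
0&0&0&0&0&0&c_1
\end{array}\right).$$
The matrix $\GG$ is the lower right $4\times4$ corner, and
$\det(\GG)=b_0c_0c_1^2$. One finds
$$\det(\HH)=(a_0b_1c_1-a_1b_0c_1-a_2b_1c_0+a_3b_0c_0)\det(\GG)$$
and $\det(\HH_{xy})=\pm\det(\GG)$. So $\Residue_f(xy)=\pm1/\Res$, in agreement
with (\ref{local}).
\end{example}

\section{Peeling ample polytopes}\label{peeling}

In this section and the next the system is \emph{ample}, that is, all the
$P_i$ have the same normal fan. We want a matrix indexed by the interior
lattice points of $P$ alone. The plan follows Macaulay \cite{Mac} and
D'Andrea \cite{D}: shrink one summand to a vertex, and sort the lattice points
that are lost into layers parallel to the facets. In \cite{D}, ties between
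facets are avoided by a generic translation of the polytope. A small
translation always captures some boundary points, so we break ties by a line
shelling \cite{BM} instead.

Every face of $P$ decomposes as $\Gamma=\Gamma_0+\dots+\Gamma_n$, where
$\Gamma_i$ is a face of $P_i$ with the same normal fan as $\Gamma$. Let
$f_i^\Gamma$ be the part of $f_i$ supported on $\Gamma_i$. Let
$C_\Gamma\subset\RR^{n+1}$ be the cone over $\Gamma\times\{1\}$, and let
$V_\Gamma$ be its span. For every $\Gamma$ choose a vertex $v_\Gamma$, which we
also regard as a vector in $\Gamma\times\{1\}$.

Suppose that $\dim\Gamma\ge1$. A facet $\Lambda$ of $\Gamma$ is \emph{near} if
it contains $v_\Gamma$, and \emph{far} otherwise. Let $\lambda_\Lambda$ be a
nonzero linear form on $V_\Gamma$ which vanishes on $V_\Lambda$ and is
nonnegative on $C_\Gamma$. For far $\Lambda$, normalize it by
$\lambda_\Lambda(v_\Gamma)=1$, and put
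$$\gamma_\Lambda=\gamma-\lambda_\Lambda(\gamma)v_\Gamma\in V_\Lambda
\qquad(\gamma\in V_\Gamma).$$
Call $\gamma$ \emph{generic} if all the $\lambda_\Lambda(\gamma)$ are nonzero,
those of the far facets are distinct, and all the $\gamma_\Lambda$ are generic.
When $\Gamma$ is a vertex, generic means nonzero. These conditions exclude
finitely many hyperplanes, and from now on $\gamma$ is generic.

A \emph{$\Gamma$-sum} is a formal expression $K=z+\sum_js_j\Gamma_j$ with
$z\in\QQ^n$ and rational $s_j\ge0$. It is \emph{trivial} if all $s_j$ are zero.
Let $\Aff(K)$ be the affine space of dimension $\dim\Gamma$ which is parallel to
$\Gamma$ and contains $K$. We require that $\Aff(K)$ contain lattice points,
and that $z\in\ZZ^n$ if $K$ is trivial. Write $K^\Lambda=z+\sum_js_j\Lambda_j$, and
define a set of lattice points $[K]_\gamma$ as follows.
\begin{itemize}
\item If $K$ is not trivial, $[K]_\gamma$ consists of the lattice points of $K$
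which lie on no facet $K^\Lambda$ with $\lambda_\Lambda(\gamma)>0$. When $\Gamma$
is a vertex, this is the single point $K$.
\item If $K$ is trivial, $[K]_\gamma=\{z\}$ when $-\gamma\in\relint C_\Gamma$, and
$[K]_\gamma=\emptyset$ otherwise.
\end{itemize}
For $\dim\Gamma\ge1$, let $\phi_\Lambda^K$ be the affine function on $\Aff(K)$
which vanishes on $K^\Lambda$ and whose linear part is the primitive inner
normal of $\Lambda$ in $\Gamma$. In both cases above, $[K]_\gamma$ is the set of
lattice points $x\in\Aff(K)$ such that, for every facet $\Lambda$,
\begin{equation}\label{ineq}
\phi_\Lambda^K(x)\ge0,\quad\text{with strict inequality if }
\lambda_\Lambda(\gamma)>0.
\end{equation}
In every dimension, $[K]_\gamma+(\Gamma_j\cap\ZZ^n)\subset[K+\Gamma_j]_\gamma$.

Now let $\dim\Gamma\ge1$ and fix an index $i$. Let $b$ be the vertex of
$\Gamma_i$ corresponding to $v_\Gamma$, and put
$h_\Lambda=\phi_\Lambda^{\Gamma_i}(b)$. This integer is positive for far facets
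and zero for near ones. For far $\Lambda$ put
$$K(\Lambda,s)=K^\Lambda+(1-s)b+s\Lambda_i.$$
Call $(\Lambda,s)$ a \emph{label} if $\Aff(K(\Lambda,s))$ contains lattice points
and
$$s\in[0,1)\ \text{ if }\lambda_\Lambda(\gamma)>0,\qquad
s\in(0,1]\ \text{ if }\lambda_\Lambda(\gamma)<0.$$
Then $K(\Lambda,s)$ is a $\Lambda$-sum. Each far facet occurs in exactly
$h_\Lambda$ labels, and the labels do not change if $K$ is replaced by
$K+\Gamma_j$. We order the labels lexicographically by
$(s,\lambda_\Lambda(\gamma))$.

\begin{lemma}[Peeling off $\Gamma_i$]\label{peel}
There is a partition
$$[K+\Gamma_i]_\gamma=\big(b+[K]_\gamma\big)\ \sqcup\
\bigsqcup_{(\Lambda,s)}[K(\Lambda,s)]_{\gamma_\Lambda}$$
into a \emph{core} and one \emph{layer} for each label.

Let $q\in[K+\Gamma_i]_\gamma$ and $a\in\Gamma_j\cap\ZZ^n$, and consider $q+a$ in
the corresponding partition for $K+\Gamma_j$. If $q$ is in the core, so is $q+a$.
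If $q$ is in the layer $(\Lambda,s)$, then $q+a$ is in the layer $(\Lambda,s)$ when
$a\in\Lambda_j$, and in the core or an earlier layer when $a\notin\Lambda_j$.
\end{lemma}

\begin{proof}
For $0\le s\le1$ put $K_s=K+(1-s)b+s\Gamma_i$. The space $\Aff(K_s)$ does not
depend on $s$, and
$\phi_\Lambda^{K_s}(x)=\phi_\Lambda^K(x-b)+sh_\Lambda$. So the conditions
(\ref{ineq}) for $K_s$ at the near facets do not depend on $s$. For a lattice
point $x$ satisfying them, define
$$\nu(x)=\max_{\Lambda\text{ far}}
\Big(-\frac{\phi_\Lambda^K(x-b)}{h_\Lambda},\ \lambda_\Lambda(\gamma)\Big)$$
in the lexicographic order. Then $x\in[K_s]_\gamma$ if and only if
$\nu(x)<(s,0)$. The core is $[K_0]_\gamma$. The other points of $[K_1]_\gamma$ are
those with $\nu(x)=(s,\lambda_\Lambda(\gamma))$ for a label $(\Lambda,s)$, which is
then unique.

For $\Lambda'\neq\Lambda$, the number $\lambda_{\Lambda'}(\gamma_\Lambda)$ equals
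$\lambda_{\Lambda'}(\gamma)$ if $\Lambda'$ is near, and
$\lambda_{\Lambda'}(\gamma)-\lambda_\Lambda(\gamma)$ if it is far. In particular it
is nonzero. Hence the points with label $(\Lambda,s)$ are those for which
$\phi_\Lambda^{K_s}(x)=0$ and, for all $\Lambda'\ne\Lambda$,
\begin{equation}\label{layer}
\phi_{\Lambda'}^{K_s}(x)\ge0,\quad\text{with strict inequality if }
\lambda_{\Lambda'}(\gamma_\Lambda)>0.
\end{equation}
We must see that these points form $[K(\Lambda,s)]_{\gamma_\Lambda}$.

If $K_s$ is trivial, the conditions say that $x=z+b$ and
$\lambda_{\Lambda'}(-\gamma_\Lambda)>0$ for all $\Lambda'\ne\Lambda$. The latter means
that $-\gamma_\Lambda\in\relint C_\Lambda$, as required.

If $K_s$ is not trivial, both sets lie in its facet $K(\Lambda,s)$. Let $x$ be a
lattice point of this facet, and let $\Theta\subset\Lambda$ correspond to the
smallest face containing $x$. Then (\ref{layer}) says that
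$\lambda_{\Lambda'}(-\gamma_\Lambda)>0$ for all $\Lambda'\ne\Lambda$ containing
$\Theta$. These forms are nonzero on $V_\Lambda$ and cut out the cone
$C_\Lambda+V_\Theta$ in it. So (\ref{layer}) says that $-\gamma_\Lambda$ is interior
to this cone. The same cone is cut out by the forms of the facets of $\Lambda$
containing $\Theta$. Hence (\ref{layer}) is equivalent to
$x\in[K(\Lambda,s)]_{\gamma_\Lambda}$.

For the last assertions, note that
$$\phi_\Lambda^{K+\Gamma_j}(q+a-b)=\phi_\Lambda^K(q-b)+\phi_\Lambda^{\Gamma_j}(a),$$
where the last term is nonnegative and vanishes exactly when $a\in\Lambda_j$.
Thus $\nu(q+a)\le\nu(q)$. Equality holds exactly when $a\in\Lambda_j$ for the facet
$\Lambda$ at which $\nu(q)$ is attained.
\end{proof}

A \emph{state} is a triple $(\Gamma,\gamma,R)$, where $\gamma\in V_\Gamma$ is generic
and $R$ is a $\Gamma$-sum. It is \emph{critical} if $R$ is trivial and
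$\gamma\in\relint C_\Gamma$. Its \emph{children} with respect to $i$ are the states
$(\Lambda,\gamma_\Lambda,R(\Lambda,s))$, one for each label.

\begin{lemma}\label{child}
Let $\dim\Gamma\ge1$. A critical state has exactly one critical child. Any other
state has none.
\end{lemma}

\begin{proof}
A child is critical if and only if $R$ is trivial, $s=0$ and
$\gamma_\Lambda\in\relint C_\Lambda$. Since $s=0$ implies $\lambda_\Lambda(\gamma)>0$,
the vector $\gamma=\gamma_\Lambda+\lambda_\Lambda(\gamma)v_\Gamma$ then lies in
$\relint C_\Gamma$. Conversely, in a critical state $(\Lambda,0)$ is a label for every
far $\Lambda$, and $\gamma_\Lambda\in\relint C_\Lambda$ holds just for the far facet
with the smallest $\lambda_\Lambda(\gamma)$.
\end{proof}

\section{Resultants and subresultants in the critical degree}\label{critical}

Fix a state $(\Gamma,\gamma,R)$ and put $k=n-\dim\Gamma$. We will assign rows to the
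points of
$$\cD=[R+\Gamma_{k+1}+\dots+\Gamma_n]_\gamma\quad\text{and}\quad
\cC=[R+\Gamma_k+\dots+\Gamma_n]_\gamma.$$
A \emph{content} for a point $p\in[R+\sum_{j\in T}\Gamma_j]_\gamma$ is a pair $(i,a)$,
where $i\in T$ and $a$ is a vertex of $\Gamma_i$, such that
$$p-a\in\Big[R+\sum_{j\in T\setminus\{i\}}\Gamma_j\Big]_\gamma.$$
The \emph{row} of $p$ is then $t^{p-a}f_i^\Gamma$. When we peel off a summand, each
layer is a set of the same kind for a child. Apply Lemma \ref{peel} to the sum
with $\Gamma_i$ omitted. It gives the following property.
\begin{itemize}
\item[($*$)] A content $(i,a)$ of $p$ in a layer $(\Lambda,s)$ is also a content of
$p$ in the whole set. The part of $t^{p-a}f_i^\Gamma$ in this layer is
$t^{p-a}f_i^\Lambda$, and its other terms lie in the core or in earlier layers.
\end{itemize}

\smallskip\noindent\emph{The rule for $\cD$.} If $k=n$, assign nothing. If $k<n$,
peel off $\Gamma_{k+1}$. Give each point of the core the content $(k+1,b)$, and
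treat each layer by the rule for $\cD$ of the corresponding child. The points
left without a content are \emph{free}. Let $\BB$ be the square matrix of the
coefficients of the assigned rows, with the columns of the free points removed.

\begin{lemma}\label{aux}
The polynomial $\det(\BB)$ is primitive in $\ZZ[u]$. The number of free points is
$\MV(\Gamma_{k+1},\dots,\Gamma_n)-1$ if the state is critical, and
$\MV(\Gamma_{k+1},\dots,\Gamma_n)$ otherwise.
\end{lemma}

\begin{proof}
For $k=n$ the matrix is empty and the mixed volume is $1$. The set
$\cD=[R]_\gamma$ is empty if the state is critical, and is one point otherwise.

For $k<n$, the count follows by induction from Lemma \ref{child} and the
standard recursion for normalized mixed volumes,
$$\MV(\Gamma_{k+1},\dots,\Gamma_n)=
\sum_\Lambda h_\Lambda\MV(\Lambda_{k+2},\dots,\Lambda_n).$$
Specialize $f_{k+1}^\Gamma$ to $t^b$. By ($*$), $\BB$ becomes block triangular. Its
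diagonal blocks are the identity on the core and the matrices $\BB$ of the
children. So this specialization of $\det(\BB)$ is primitive, and hence so is
$\det(\BB)$.
\end{proof}

\noindent\emph{The rule for $\cC$.} If $k=n$, then $\cC$ is one point, which we
call \emph{reduced}. If the state is critical, this point is \emph{special} and
has no content. Otherwise $[R]_\gamma\ne\emptyset$, and the point gets the content
$(n,\Gamma_n)$.

If $k<n$, peel off $\Gamma_k$, so that the core is $b+\cD$. If $p'\in\cD$ is free,
then $b+p'$ gets the content $(k,b)$ and is reduced. Otherwise $b+p'$ gets the
content of $p'$ and is not reduced. Treat each layer by the rule for $\cC$ of the
corresponding child.

\smallskip
By Lemma \ref{child}, there is one special point if the state is critical, and
none otherwise. In the critical case $R$ is a lattice point $z$, and the
successive critical children give a flag
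$\Gamma=\Gamma^k\supset\Gamma^{k+1}\supset\dots\supset\Gamma^n$. We give the special
point the row $t^z\Delta_\Gamma$, where
$$\Delta_\Gamma=\det\big(f_i^{\Gamma^j}\big)_{k\le i,j\le n}.$$
This row is supported in $\cC$. Indeed, subtract from each column the next one,
so that the entry $(i,j)$ is supported on $\Gamma_i^j\setminus\Gamma_i^{j+1}$, with
$\Gamma_i^{n+1}=\emptyset$. If a term of the determinant lay on the facet of
$\Gamma_k+\dots+\Gamma_n$ given by $\Lambda$, then $\Lambda$ would contain
$\Gamma^n,\Gamma^{n-1},\dots,\Gamma^k$ in turn, which is absurd.

Let $\MM$ be the square matrix of the coefficients of all these rows, indexed by
$\cC$. Let $\EE$ be its principal submatrix indexed by the points that are not
reduced. Write $\Res_\Gamma$ for the resultant of $f_k^\Gamma,\dots,f_n^\Gamma$ with
respect to the lattice $M_\Gamma$ of integer vectors parallel to $\Gamma$.

\begin{proposition}\label{states}
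For every state, $\det(\EE)$ is primitive and
$\det(\MM)=\pm\Res_\Gamma\,\det(\EE)$.
\end{proposition}

\begin{proof}
If $k=n$, the only entry of $\MM$ is the coefficient of the monomial $f_n^\Gamma$,
and $\EE$ is empty. Let $k<n$, and assume the statement for the children.

We first show that $\Res_\Gamma$ divides $\det(\MM)$. By (R1),
$\Res_\Gamma=\pm\res^\ell$, where $\ell=[M_\Gamma:L]$ and $L$ is generated by the
differences of exponents within each of $f_k^\Gamma,\dots,f_n^\Gamma$. The relative
interior of $R+\Gamma_k+\dots+\Gamma_n$ contains a translate of
$\Gamma_{k+1}+\dots+\Gamma_n$. It therefore contains a parallelepiped spanned by
$n-k$ independent edge vectors, one from each of these summands. These vectors
lie in $L$. Hence, for $p_0\in\cC$, the set $\cC-p_0$ meets every coset of $L$ in
$M_\Gamma$.

Take a specialization of the system with a zero $\xi$ in the torus of $M_\Gamma$.
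Then $\xi\zeta$ is a zero for each of the $\ell$ characters $\zeta$ of $M_\Gamma/L$.
Every row vanishes at these points. For the special row this holds because the
first column of $(f_i^{\Gamma^j})$ does. So the $\ell$ vectors
$((\xi\zeta)^{p-p_0})_{p\in\cC}$ lie in the kernel of $\MM$, and they are independent
because $\cC-p_0$ meets every coset. Thus $\det(\MM)$ vanishes to order at least
$\ell$ on a dense subset of $\{\res=0\}$. It follows that
$\det(\MM)=\Res_\Gamma\cdot e$ with $e\in\ZZ[u]$.

The rows which involve $f_k$ are those coming from the free points, and the
special row if there is one. Each is linear in the coefficients of $f_k$. By Lemma
\ref{aux} there are $\MV(\Gamma_{k+1},\dots,\Gamma_n)$ of them, which is the degree of
$\Res_\Gamma$ in these coefficients. So $e$ does not depend on $f_k$, and we may
compute it by specializing $f_k^\Gamma$ to $t^b$.

After this specialization the rows of the core are supported in the core, and
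the row of a reduced point $p$ of the core is $t^p$. So the core block has
determinant $\det(\BB)$. In the critical case $\Gamma^{k+1}$ is a far facet, so the
first row of $(f_i^{\Gamma^j})$ becomes $(t^b,0,\dots,0)$. The special row becomes
$t^{z+b}\Delta_{\Gamma^{k+1}}$, which is the special row of the critical child. By
($*$), the specialized matrix is block triangular, and its remaining diagonal
blocks are the matrices $\MM_{\Lambda,s}$ of the children. By induction its
determinant is
$$\pm\det(\BB)\prod_{\Lambda\text{ far}}\Res_\Lambda^{h_\Lambda}
\prod_{(\Lambda,s)}\det(\EE_{\Lambda,s}).$$
By (R2), $\Res_\Gamma$ specializes to $\pm\prod_\Lambda\Res_\Lambda^{h_\Lambda}\ne0$.
Therefore
$$e=\pm\det(\BB)\prod_{(\Lambda,s)}\det(\EE_{\Lambda,s}).$$
On the other hand, $\EE$ does not involve $f_k$, and it is block triangular with
diagonal blocks $\BB$ and the $\EE_{\Lambda,s}$. So $e=\pm\det(\EE)$. This polynomial is
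primitive by Lemma \ref{aux} and induction.
\end{proof}

From now on $\MM$ and $\EE$ are the matrices of the critical state $(P,\gamma,0)$,
for a generic $\gamma$ in the interior of $C_P$. Their construction uses only
$\gamma$ and the vertices $v_\Gamma$. The set $\cC$ consists of the interior lattice
points of $P$. For a monomial $h$ of critical degree, let $\MM_h$ be $\MM$ without
the special row and the column of $h$.

\begin{theorem}\label{ample}
For an ample system, $\MM$ is a maximal square submatrix of the matrix of
\cite[\S3]{DK}, and
$$\Residue_f(h)=\pm\frac{\det(\MM_h)}{\det(\MM)},\qquad
\det(\MM)=\pm\Res(f_0,\dots,f_n)\det(\EE).$$
Both $\det(\MM)$ and $\det(\EE)$ are nonzero modulo every prime.
\end{theorem}

\begin{proof}
Every row but one has the form $t^qf_i$ with $q$ interior to $\sum_{j\ne i}P_j$. It
is thus a monomial multiple of $f_i$ of critical degree, and has residue zero.

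We identify the special row. For $0\le j\le n$, let $z_{j+1}$ be the product of the
homogeneous coordinates of the facets of $P$ which contain $\Gamma^{j+1}$ but not
$\Gamma^j$. Such a facet meets $\Gamma^j$ exactly in $\Gamma^{j+1}$. So the
homogenization of the part of $f_i$ on $\Gamma_i^j\setminus\Gamma_i^{j+1}$ is divisible
by $z_{j+1}$. This writes the homogenized $f_i$ as combinations of
$z_1,\dots,z_{n+1}$, and $\Delta_P$ corresponds to the determinant of the
coefficients. That determinant is the element $\Delta_{\bar\sigma}$ of \cite{DK}, and
its residue is $\pm1$ by \cite[Theorem 2.1]{DK}.

Hence $\MM$ sends the vector $(\Residue_f(t^m))_{m\in\cC}$ to plus or minus the unit
vector of the special row. Proposition \ref{states} and Cramer's rule finish the
proof.
\end{proof}

Suppose now that $A_i=P_i\cap\ZZ^n$. Let $S$ be the homogeneous coordinate ring of
the toric variety of $P$, let $\alpha_i$ be the degree of $f_i$, and let $\rho$ be the
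critical degree. Two complexes are derived in \cite[\S4]{DK} from the Koszul
complex
\begin{equation}\label{koszul}
\cdots\to\bigoplus_{i<j}S_{\rho-\alpha_i-\alpha_j}\to
\bigoplus_iS_{\rho-\alpha_i}\to S_\rho.
\end{equation}
Dropping the coordinate of a monomial $h$ in $S_\rho$ gives a complex whose
determinant is the \emph{subresultant} $\mathcal S_h$; it is set to zero if $h$ lies
in the ideal. Adding a generator which maps to $\Delta_{\bar\sigma}$ gives the
\emph{resultant complex}. By \cite[Proposition 4.2 and Theorem 5.1]{DK}, the
latter has determinant $c\cdot\Res$ with $c\in\QQ^*$, and
$\Residue_f(h)=\pm\mathcal S_h/(c\cdot\Res)$. Conjecture 4.3 of \cite{DK} states that
$c=\pm1$.

\begin{corollary}
We have $c=\pm1$, and for every monomial $h$ of critical degree
$$\mathcal S_h=\pm\frac{\det(\MM_h)}{\det(\EE)}.$$
\end{corollary}

\begin{proof}
The resultant complex is defined over $\ZZ[u]$. Let $p$ be a prime. Over
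$\mathbb F_p(u)$, the complex (\ref{koszul}) is exact except for a one-dimensional
cokernel at $S_\rho$. Indeed, the proof in \cite[\S4]{DK} uses only that the $f_i$
have no common zero on the variety, the cohomology of the canonical sheaf, and the
vanishing of the higher cohomology of its ample twists. All of these are valid in
any characteristic \cite{Mus}. Since $\det(\MM)\not\equiv0\pmod p$, the element
$\Delta_{\bar\sigma}$ spans the cokernel, so the resultant complex is exact modulo $p$.
It is then split exact over the local ring $\ZZ[u]_{(p)}$, and its determinant is a
unit there. As $\Res$ is primitive and $p$ is arbitrary, $c=\pm1$. The formula follows
from Theorem \ref{ample}.
\end{proof}

Note that $\pm\det(\MM_h)$ is the determinant of $\MM$ with its special row replaced by
$h$, and that $\EE$ is a principal submatrix of this matrix too. So the corollary
extends the formulas of \cite{Cha,Jou} in the critical degree from projective space
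to every projective toric variety.

\begin{example}
On $\mathbb P^1\times\mathbb P^1$, take $P_0=P_1=[0,1]^2$ and $P_2=[0,2]^2$. The matrix of
\cite{DK} has size $10\times9$. Let $v_\Gamma$ be the lower left vertex of each face, and
choose $\gamma$ so that the critical child belongs to the top edge. The rule gives
the following rows, each placed at its point of $\cC=\{1,2,3\}^2$:
$$\begin{array}{c|ccc}
3&xy^2f_1&\Delta_P&xyf_2\\
2&xy^2f_0&x^2y^2f_0&x^2y^2f_1\\
1&xyf_1&x^2yf_0&x^2yf_1\\ \hline
&1&2&3
\end{array}$$
Only the point $(1,1)$ is not reduced, so the extraneous factor is the constant term
of $f_1$. This can be checked on the resultant complex: it is the coefficient of the
omitted row $xyf_0$ in the only Koszul relation, $(xyf_1)f_0-(xyf_0)f_1=0$.
\end{example}

\begin{remark}
The proof of Lemma \ref{peel} uses that all nontrivial $\Gamma$-sums have the same
normal fan. We do not know whether every system of $n$-dimensional polytopes has a
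matrix as in Theorem \ref{ample}, indexed by the interior points alone. Theorem
\ref{main} covers these systems with at most $2B$ additional rows and columns.
\end{remark}

\section{Global residues in the torus}\label{global}

The global residue of a Laurent monomial $t^m$ with respect to $f_1,\dots,f_n$ is
$\sum_\xi\xi^m/J(\xi)$, in the notation of (\ref{local}). Its reduction to a toric
residue is due to Cattani and Dickenstein \cite{CD}, and was combined with the
formula for ample systems in \cite[\S6]{DK}; see also \cite{Sop}. The reduction
specializes $f_0$ to a monomial, so one needs a determinant which survives this
specialization. Ours does, whatever the supports.

\begin{corollary}
Let $f_1,\dots,f_n$ be generic, with arbitrary supports of positive mixed volume, and
let $m\in\ZZ^n$. Choose $A_0\ni0$ so that $m$ is interior to $P$. Let $\overline\HH$ be the
matrix of Theorem \ref{main} with $f_0$ specialized to $1$. Then
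$\det(\overline\HH)\ne0$, and
$$\sum_\xi\frac{\xi^m}{J(\xi)}=\pm\frac{\det(\overline\HH_{t^m})}{\det(\overline\HH)}.$$
\end{corollary}

\begin{proof}
Since $\GG$ does not involve $f_0$, we have
$\det(\overline\HH)=\pm\Res(1,f_1,\dots,f_n)\det(\GG)$, which is nonzero by (R2). So both
the quotient in Theorem \ref{main} and the sum in (\ref{local}) can be evaluated at
$f_0=1$.
\end{proof}

\begin{thebibliography}{XXX}

\bibitem[BM]{BM}
H.~Bruggesser and P.~Mani.
\newblock {\em Shellable decompositions of cells and spheres.}
\newblock Math. Scand. 29 (1971), 197--205.

\bibitem[BC]{BC}
L.~Bus\'e and C.~Checa.
\newblock {\em Toric Sylvester forms.}
\newblock arXiv:2209.11281.

\bibitem[CE]{CE}
J.~Canny and I.~Emiris.
\newblock {\em A subdivision-based algorithm for the sparse resultant.}
\newblock J. ACM 47 (2000), 417--451.

\bibitem[CCD]{CCD}
E.~Cattani, D.~Cox, and A.~Dickenstein.
\newblock {\em Residues in toric varieties.}
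\newblock Compositio Math. 108 (1997), 35--76.

\bibitem[CD]{CD}
E.~Cattani and A.~Dickenstein.
\newblock {\em A global view of residues in the torus.}
\newblock J. Pure Appl. Algebra 117/118 (1997), 119--144.

\bibitem[CDS]{CDS}
E.~Cattani, A.~Dickenstein, and B.~Sturmfels.
\newblock {\em Residues and resultants.}
\newblock J. Math. Sci. Univ. Tokyo 5 (1998), 119--148.

\bibitem[Cha]{Cha}
M.~Chardin.
\newblock {\em Formules \`a la Macaulay pour les sous-r\'esultants en plusieurs variables.}
\newblock C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 433--436.

\bibitem[Cox]{Cox}
D.~Cox.
\newblock {\em Toric residues.}
\newblock Ark. Mat. 34 (1996), 73--96.

\bibitem[CoD]{CoD}
D.~Cox and A.~Dickenstein.
\newblock {\em Codimension theorems for complete toric varieties.}
\newblock Proc. Amer. Math. Soc. 133 (2005), 3153--3162.

\bibitem[D]{D}
C.~D'Andrea.
\newblock {\em Macaulay style formulas for sparse resultants.}
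\newblock Trans. Amer. Math. Soc. 354 (2002), 2595--2629.

\bibitem[DE]{DE}
C.~D'Andrea and I.~Emiris.
\newblock {\em Hybrid sparse resultant matrices for bivariate polynomials.}
\newblock J. Symbolic Comput. 33 (2002), 587--608.

\bibitem[DJS]{DJS}
C.~D'Andrea, G.~Jeronimo, and M.~Sombra.
\newblock {\em The Canny--Emiris conjecture for the sparse resultant.}
\newblock Found. Comput. Math. 23 (2023), 741--801. arXiv:2004.14622.

\bibitem[DK]{DK}
C.~D'Andrea and A.~Khetan.
\newblock {\em Macaulay style formulas for toric residues.}
\newblock Compos. Math. 141 (2005), 713--728.
Statements are numbered as in arXiv:math/0307154.

\bibitem[DS]{DS}
C.~D'Andrea and M.~Sombra.
\newblock {\em A Poisson formula for the sparse resultant.}
\newblock Proc. London Math. Soc. 110 (2015), 932--964. arXiv:1310.6617.

\bibitem[GK]{GK}
O.~A.~Gelfond and A.~G.~Khovanskii.
\newblock {\em Toric geometry and Grothendieck residues.}
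\newblock Mosc. Math. J. 2 (2002), 99--112.

\bibitem[Jou]{Jou}
J.-P.~Jouanolou.
\newblock {\em Formes d'inertie et r\'esultant: un formulaire.}
\newblock Adv. Math. 126 (1997), 119--250.

\bibitem[KS]{KS}
A.~Khetan and I.~Soprunov.
\newblock {\em Combinatorial construction of toric residues.}
\newblock Ann. Inst. Fourier 55 (2005), 511--548. arXiv:math/0406279.

\bibitem[Kho]{Kho}
A.~G.~Khovanskii.
\newblock {\em Newton polyhedra and the Euler--Jacobi formula.}
\newblock Russian Math. Surveys 33 (1978), no. 6, 237--238.

\bibitem[Mac]{Mac}
F.~S.~Macaulay.
\newblock {\em Some formulae in elimination.}
\newblock Proc. London Math. Soc. 35 (1902), 3--27.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}.
\newblock {\em Vanishing theorems on toric varieties.}
\newblock Tohoku Math. J. 54 (2002), 451--470.

\bibitem[Sop]{Sop}
I.~Soprunov.
\newblock {\em Global residues for sparse polynomial systems.}
\newblock J. Pure Appl. Algebra 209 (2007), 383--392.

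\end{thebibliography}
\end{document}
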